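\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\cl}{\mathit{cl}}

\begin{document}
\begin{center}
{\LARGE A short proof of Broersma's conjecture\\[2mm] on induced nets in claw-free graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip
\begin{abstract}
A \textit{net} is a triangle with one pendant edge attached at each vertex,
and its three vertices of degree one are its endvertices.
Chiba and Fujisawa proved Broersma's conjecture that a $2$-connected claw-free graph
of order $n$ is hamiltonian if all endvertices of induced nets have degree at least $(n-2)/3$.
We give a short proof which treats all orders at once.
It shows that it is enough for the three endvertices of each induced net
to have degree sum at least $n-2$.
\end{abstract}

\section{Introduction}
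\label{intro}
Lower bounds on degrees and forbidden induced subgraphs are two classical kinds of
sufficient conditions for hamiltonicity.
They can be combined by allowing an induced subgraph to occur
provided that some of its vertices have large degree.
A \textit{claw} is a copy of $K_{1,3}$, and a graph without an induced claw is \textit{claw-free}.
A \textit{net} is obtained from a triangle by attaching one pendant edge at each vertex;
the three new vertices are its \textit{endvertices}.
Theorem~\ref{CF} below was conjectured by Broersma \cite{Bro} in 1993
as a common extension of Theorems~\ref{MS} and~\ref{DGJ}.

\begin{thm}[Chiba and Fujisawa \cite{CF,CFs}]
\label{CF}
A $2$-connected claw-free graph of order $n$ is hamiltonian
if all endvertices of its induced nets have degree at least $\frac{n-2}3$.
\end{thm}
\begin{thm}[Matthews and Sumner \cite{MS}]
\label{MS}
Every $2$-connected claw-free graph of order $n$ and minimum degree at least $\frac{n-2}3$
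is hamiltonian.
\end{thm}
\begin{thm}[Duffus, Gould and Jacobson \cite{DGJ}]
\label{DGJ}
Every $2$-connected claw-free graph without an induced net is hamiltonian.
\end{thm}

\v{C}ada, Li, Ning and Zhang \cite{CLNZ} had earlier obtained Theorem~\ref{CF}
with the bound $\frac n3+1$.
The only proof of the exact bound that we know is the original one.
It passes to Ryj\'a\v{c}ek's closure, takes one of the induced subgraphs given by a theorem of
Brousek \cite{Br}, and carries out a long case analysis
with the help of Catlin's collapsible graphs \cite{Ca}.
This settles $n\ge 33$; the smaller orders require a second case analysis \cite{CFs}.

We give a short proof of the following statement, which contains Theorem~\ref{CF}
and, to our knowledge, is new.

\begin{thm}
\label{main}
A $2$-connected claw-free graph $G$ of order $n$ is hamiltonian if
\[
d_G(z_1)+d_G(z_2)+d_G(z_3)\ge n-2
\]
whenever $z_1,z_2,z_3$ are the endvertices of an induced net of $G$.
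\end{thm}

Theorem~\ref{main} also contains the $2$-connected case of a theorem of Zhang \cite{Zh},
where the same inequality is required of all independent triples.
The example in \cite{CF} shows that $n-2$ cannot be lowered.
Take three disjoint copies of $K_m$ with $m\ge3$,
and add the edges of two disjoint triangles, each having one vertex in every copy.
This graph is $2$-connected, claw-free and non-hamiltonian,
and any three of its vertices have degree sum at least $3(m-1)=n-3$.

The proof assumes only the two standard theorems quoted in Section~\ref{prelim},
which translate the problem to a triangle-free graph $H$ whose edges are the vertices of $G$.
In Section~\ref{lemmas} we show that a subdivided claw of $H$ yields an induced net of $G$,
and we locate the neighbors of its endvertices.
In Section~\ref{proof} we find two subdivided claws such that the closed neighborhoods
of the six resulting endvertices cover each vertex of $G$ at most twice.
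One count then finishes the proof.

Several ingredients come from earlier work.
The passage from subdivided claws to nets is central in \cite{CF},
and a double count over six endvertices closes Subcase~2.2 there.
For $n\le14$, Chiba and Fujisawa \cite{CFs} build subdivided claws much like ours
on a closed trail that dominates the most edges.
Our way of finding three pairwise remote edges follows
Veldman's work on dominating cycles \cite{Ve}.
Lemmas~\ref{path} and~\ref{gnet} are known, and we include their proofs.
The new step is to use an extremal \emph{cycle in one block} of $H$, in both orientations,
to obtain two subdivided claws whose outer edges form two triples of pairwise remote edges.
With Lemma~\ref{net}, this makes the double count apply in every case.

\section{Preliminaries}
\label{prelim}
Graphs are finite and simple, and undefined terms follow \cite{Ds}.
We write $N_G[v]$ for the set consisting of $v$ and its neighbors in $G$.
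An edge of a graph $H$ is \textit{pendant} if it has an end of degree one,
and $l(v)$ is the set of pendant edges incident with $v$.
Two edges \textit{meet} if they have a common end; in particular, an edge meets itself.
Two edges are \textit{remote} if no edge meets both,
that is, if they are disjoint and no edge joins them.

A \textit{subdivided claw} of $H$ is a subgraph $\Lambda$, not necessarily induced,
formed by three paths $ac_id_i$ $(i=1,2,3)$ any two of which share only $a$.
We call $a$ its \textit{center} and the edges $c_id_i$ its \textit{outer edges}.
For $e\in E(H)$, let $h_\Lambda(e)$ be the number of outer edges of $\Lambda$ which $e$ meets.

Let $G$ be claw-free, and suppose that the neighbors of a vertex $u$
induce a connected graph which is not complete.
The \textit{local completion at $u$} adds all missing edges between these neighbors.
The \textit{closure} $\cl(G)$ is obtained by repeating this operation for as long as possible.

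\begin{thm}[Ryj\'a\v{c}ek \cite{Ry}]
\label{Ry}
The closure of a claw-free graph $G$ is well defined,
it is the line graph $L(H)$ of a triangle-free graph $H$,
and it is hamiltonian if and only if $G$ is.
\end{thm}

We take $H$ without isolated vertices and identify $V(G)$ with $E(H)$.
Thus adjacent vertices of $G$ meet as edges of $H$, although the converse may fail.

A subgraph \textit{dominates} an edge if it contains an end of that edge.
A \textit{DCT} (dominating closed trail) of $H$ is a closed trail, possibly a single vertex,
which dominates all edges of $H$.

\begin{thm}[Harary and Nash-Williams \cite{HN}]
\label{HN}
A graph with at least three edges has a hamiltonian line graph if and only if it has a DCT.
\end{thm}

\section{Lemmas}
\label{lemmas}
Throughout this section, $G$ is a claw-free graph
and $H$ is a triangle-free graph with $L(H)=\cl(G)$.
The first lemma is a form of \cite[Lemma~3(4)]{CLNZ}.

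\begin{lm}
\label{path}
If $x$ and $y$ are distinct edges of $H$ incident with a vertex $v$,
then $G$ has an $x$--$y$ path all of whose inner vertices belong to $l(v)$.
\end{lm}
\begin{proof}
Let $G=G_0,G_1,\ldots,G_k=\cl(G)$,
where $G_i$ arises from $G_{i-1}$ by local completion at $u_i$.
Call a vertex \textit{simplicial} if its neighbors are pairwise adjacent.
A simplicial vertex $w$ remains simplicial after a local completion at $u$.
Indeed, if $w$ is not adjacent to $u$, then its neighborhood does not change;
otherwise $N[w]\subseteq N[u]$ before the completion, and so $N[w]=N[u]$ after it.
Hence $u_i$, being simplicial in $G_i$, is simplicial in $L(H)$.
Since $H$ is triangle-free, $u_i$ is a pendant edge of $H$.

We use induction on the least $i$ with $xy\in E(G_i)$, the case $i=0$ being trivial.
If $i\ge1$, then $xu_i,u_iy\in E(G_{i-1})$.
The edge $u_i$ meets both $x$ and $y$ and does not form a triangle of $H$ with them,
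so $u_i\in l(v)$.
The union of the $x$--$u_i$ path and the $u_i$--$y$ path given by induction
contains the required path.
\end{proof}

The next lemma is a special case of \cite[Lemma~2.6]{SBZL}.

\begin{lm}
\label{gnet}
Let $t_1,t_2,t_3$ be distinct vertices of degree one in a connected claw-free graph $F$.
Then $F$ has an induced subgraph consisting of a triangle $w_1w_2w_3$
and three disjoint paths $P_1,P_2,P_3$ of positive length,
where $P_i$ joins $w_i$ to $t_i$.
\end{lm}
\begin{proof}
Let $P$ be an induced $t_1$--$t_2$ path; it avoids $t_3$.
Let $P_3$ be a shortest path from $t_3$ to a vertex $w_3$ having a neighbor on $P$.
Then $P_3$ is induced and disjoint from $P$,
and no vertex of $P_3$ other than $w_3$ has a neighbor on $P$.
The neighbors of $w_3$ on $P$ are inner vertices of $P$,
so by claw-freeness there are at least two of them.
Hence $w_3\ne t_3$, and $w_3$ has a neighbor on $P_3$.
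As there is no induced claw centered at $w_3$,
the neighbors of $w_3$ on $P$ are pairwise adjacent.
They are therefore the two ends of an edge $w_1w_2$ of $P$,
and deleting this edge splits $P$ into $P_1$ and $P_2$.
\end{proof}

\begin{lm}
\label{net}
Let $\Lambda$ be a subdivided claw of $H$ with center $a$.
Then $G$ has an induced net whose set $Z$ of endvertices satisfies the following
for every $e\in E(H)$, where $m(e)=|N_G[e]\cap Z|$.
\begin{itemize}
\item[\normalfont i)] $m(e)\le2$.
\item[\normalfont ii)] If $e$ is incident with $a$ and is not pendant, then $m(e)\le1$.
\item[\normalfont iii)] If $e$ is not incident with $a$, then $m(e)\le h_\Lambda(e)$.
\end{itemize}
\end{lm}
\begin{proof}
Let $x_i=ac_i$ and $y_i=c_id_i$ $(i=1,2,3)$ be the edges of $\Lambda$.
By Lemma~\ref{path}, $x_i$ has a neighbor $t_i\in\{y_i\}\cup l(c_i)$ in $G$.
Let $F$ be the subgraph of $G$ induced by $\{x_1,x_2,x_3,t_1,t_2,t_3\}\cup l(a)$.
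By Lemma~\ref{path} applied at $a$, the graph $F$ is connected.
The only neighbor of $t_i$ in $F$ is $x_i$,
because $t_i$ meets no member of $V(F)\setminus\{t_i,x_i\}$.

Take $w_i$ and $P_i$ as in Lemma~\ref{gnet}, and let $z_i$ be the neighbor of $w_i$ on $P_i$.
The vertices $w_i,z_i$ induce a net with set of endvertices $Z=\{z_1,z_2,z_3\}$.
Each $P_i$ contains $t_i$ and $x_i$, so
\begin{equation}
\label{where}
z_i\in\{x_i,t_i\}\cup l(a).
\end{equation}

Statement i) holds because $Z$ is independent and $G$ is claw-free.

For ii), let $e=av$.
If $e=x_i$ for some $i$, then $e\in V(P_i)$ and so $N_G[e]\cap Z\subseteq\{z_i\}$.
Otherwise $e$ meets none of $t_1,t_2,t_3$, since $H$ is triangle-free.
By (\ref{where}), every member of $N_G[e]\cap Z$ is then an edge at $a$ other than $e$.
As $d_H(v)\ge2$, Lemma~\ref{path} gives a neighbor $f$ of $e$ in $G$ which is incident with $v$.
Since $H$ is triangle-free, $f$ meets no edge at $a$ other than $e$.
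Thus two members of $N_G[e]\cap Z$ would form, with $f$, an induced claw centered at $e$.

For iii), suppose that $e$ is not incident with $a$ and that $z_i\in N_G[e]$.
Then $e$ meets $z_i$, so $z_i\notin l(a)$.
By (\ref{where}), either $z_i=y_i$, or $z_i\in\{x_i\}\cup l(c_i)$ and $e$ is incident with $c_i$.
In both cases $e$ meets $y_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}
We first prove a statement about $H$ alone, which involves no degree condition.
Theorem~\ref{main} is deduced from it at the end of the section.

\begin{thm}
\label{two}
Let $H$ be a connected triangle-free graph in which every bridge is pendant.
If $H$ has no DCT, then $H$ has subdivided claws $\Lambda_a$ and $\Lambda_b$,
with centers $a$ and $b$, such that $a\notin V(\Lambda_b)$, $b\notin V(\Lambda_a)$ and
\begin{equation}
\label{twice}
h_{\Lambda_a}(e)+h_{\Lambda_b}(e)\le2\qquad\mbox{for every } e\in E(H).
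\end{equation}
\end{thm}
\begin{proof}
Delete the vertices of degree one from $H$ to obtain $H_0$.
Since $H$ has no DCT, it is not a star, and so $H_0$ has an edge.
Moreover $H_0$ is connected and has no bridge, so its blocks are $2$-connected.

Suppose that every block $B$ of $H_0$ has a cycle $C_B$
dominating all edges of $H$ with an end in $B$.
A cutvertex of $H_0$ in $B$ has a neighbor outside $B$, and hence lies on $C_B$.
The edge-disjoint cycles $C_B$ therefore have a connected union, which is a DCT of $H$.
Consequently some block $B$ has no such cycle.

Choose a cycle $C$ in this block $B$ dominating as many edges of $H$ as possible.
Some edge with an end in $B$ is not dominated by $C$;
let $S$ be the component of $H-V(C)$ containing it.
Let $A$ be the set of vertices of $C$ with a neighbor in $S$.
Since $B$ is $2$-connected and contains a vertex of $S$, we have $|A|\ge2$.
For distinct $a,b\in A$, let $P_{ab}$ be an $a$--$b$ path of length at least two
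with all inner vertices in $S$.

Call a cycle \textit{improving} if it contains a vertex of $S$ and at least two vertices of $C$,
and dominates every edge dominated by $C$.
Such a cycle would lie in $B$ and would also dominate an edge of $S$.
Hence there is no improving cycle.

Orient $C$. For $a\in V(C)$, let $a^-$ and $a^+$ be its predecessor and successor,
and let $a^{++}=(a^+)^+$.
For $a\in A$, let $a^*$ be a neighbor of $a^+$ which is outside $C$ and not adjacent to $a^-$,
if there is one, and let $a^*=a^{++}$ otherwise. Thus
\begin{equation}
\label{insert}
\mbox{if $a^*=a^{++}$, then every neighbor of $a^+$ outside $C$ is adjacent to $a^-$.}
\end{equation}

\begin{claim}
\label{c1}
For every $a\in A$, neither $a^+$ nor $a^*$ belongs to $A\cup V(S)$.
\end{claim}
\begin{proof}
If $a^+\in A$, then replacing the edge $aa^+$ of $C$ by $P_{aa^+}$ gives an improving cycle.
So $a^+\notin A$, and hence $a^*\notin V(S)$.
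Suppose that $a^*\in A$, so that $a^*=a^{++}$.
Replace the subpath $aa^+a^{++}$ of $C$ by $P_{aa^{++}}$.
If $a^+$ has no neighbor outside $C$, then the new cycle is improving.
If $a^+$ has such a neighbor $p$, then $p\notin V(S)$,
and by (\ref{insert}) we may further replace the edge $a^-a$ by the path $a^-pa^+a$.
This again gives an improving cycle.
\end{proof}

\begin{claim}
\label{c2}
For distinct $a,b\in A$, the edges $a^+a^*$ and $b^+b^*$ are remote.
\end{claim}
\begin{proof}
Let $Q$ be obtained from $C\cup P_{ab}$ by deleting the edges $aa^+$ and $bb^+$.
It is an $a^+$--$b^+$ path containing $V(C)$ and a vertex of $S$.
It cannot be closed to an improving cycle,
and by Claim~\ref{c1} its ends have no neighbor in $S$. Hence
\begin{equation}
\label{ends}
\mbox{$a^+$ and $b^+$ are not adjacent and have no common neighbor outside $C$.}
\end{equation}
Together with $a^{++}\ne b^{++}$, this shows that the edges $a^+a^*$ and $b^+b^*$ are disjoint.

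Suppose that $uw\in E(H)$ with $u\in\{a^+,a^*\}$ and $w\in\{b^+,b^*\}$.
We turn $Q$ into a $u$--$w$ path.
If $u=a^*\notin V(C)$, add the edge $a^+a^*$; if $u=a^*=a^{++}$, delete the vertex $a^+$.
Treat the other end in the same way.
By Claim~\ref{c1} we have $b\notin\{a^+,a^*\}$ and $a\notin\{b^+,b^*\}$,
so the resulting path contains the edges $b^-b$ and $a^-a$, as well as $P_{ab}$.
Adding $uw$ gives a cycle $C'$.

If $a^+$ was deleted and has a neighbor $p$ outside $C$,
use (\ref{insert}) to replace $a^-a$ by $a^-pa^+a$.
Likewise, if $b^+$ was deleted and has a neighbor $q$ outside $C$,
replace $b^-b$ by $b^-qb^+b$.
By Claim~\ref{c1} and (\ref{ends}), the vertices $p$ and $q$, when used,
are distinct and not on $C'$, so we obtain a cycle $C''$.
A vertex of $C$ missed by $C''$ is $a^+$ or $b^+$, and has all its neighbors on $C$.
Since $a^+b^+\notin E(H)$, all these neighbors lie on $C''$.
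Thus $C''$ is improving, a contradiction.
\end{proof}

For $a\in A$, define $a^\circ$ in the same way as $a^*$, but for the opposite orientation of $C$.
Then Claims~\ref{c1} and~\ref{c2} also hold for the edges $a^-a^\circ$.

Fix distinct $a,b\in A$.
For $v\in\{a,b\}$, choose a path $vv'v''$ with $v',v''\in V(S)$,
which is possible because $S$ is connected and has an edge.
Let $\Lambda_v$ be the union of the paths
\[
vv'v'',\qquad vv^+v^*,\qquad vv^-v^\circ .
\]
By Claim~\ref{c1}, the last two paths avoid $S$, and the sets
$\{v^+,v^*\}\cap V(C)$ and $\{v^-,v^\circ\}\cap V(C)$
lie in different components of $C-\{a,b\}$.
If $v^*$ and $v^\circ$ are both outside $C$, then they are distinct,
since only $v^\circ$ is adjacent to $v^-$.
Hence $\Lambda_v$ is a subdivided claw, and by Claim~\ref{c1} its only vertex in $A$ is $v$.

The outer edges of $\Lambda_a$ and $\Lambda_b$, counted with multiplicity, form the two triples
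\[
\{a'a'',\ a^+a^*,\ b^+b^*\}\qquad\mbox{and}\qquad\{b'b'',\ a^-a^\circ,\ b^-b^\circ\}.
\]
By Claims~\ref{c1} and~\ref{c2}, the edges in each triple are pairwise remote.
An edge of $H$ thus meets at most one member of each triple, which proves (\ref{twice}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ is not hamiltonian, and let $H$ be triangle-free with $L(H)=\cl(G)$.
By Theorems~\ref{Ry} and~\ref{HN}, $H$ has no DCT.
Since $L(H)$ is $2$-connected, $H$ is connected and each of its bridges is pendant.
Take $\Lambda_a$ and $\Lambda_b$ as in Theorem~\ref{two}.
For $v\in\{a,b\}$, let $Z_v$ and $m_v$ be given by Lemma~\ref{net} applied to $\Lambda_v$.
We show that $m_a(e)+m_b(e)\le2$ for every $e\in E(H)$.

If $e$ is incident with neither $a$ nor $b$,
this follows from Lemma~\ref{net}~iii) and (\ref{twice}).
If $e=ab$, it follows from Lemma~\ref{net}~ii).
By symmetry, it remains to consider $e=av$ with $v\ne b$.
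Here $m_b(e)\le h_{\Lambda_b}(e)$ by Lemma~\ref{net}~iii), and $a\notin V(\Lambda_b)$.
If $e$ is pendant, then $h_{\Lambda_b}(e)=0$, and $m_a(e)\le2$ by Lemma~\ref{net}~i).
If $e$ is not pendant, then $h_{\Lambda_b}(e)\le1$, and $m_a(e)\le1$ by Lemma~\ref{net}~ii).

Now the degree condition for the two nets gives
\[
2(n+1)\le\sum_{z\in Z_a}\bigl(d_G(z)+1\bigr)+\sum_{z\in Z_b}\bigl(d_G(z)+1\bigr)
=\sum_{e\in V(G)}\bigl(m_a(e)+m_b(e)\bigr)\le 2n,
\]
a contradiction.
\end{proof}

\end{document}
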